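\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Noisy Lochs' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lochs' Theorem counts the continued fraction digits of a typical real number that follow from its first $n$ decimal digits. We determine what happens when the digits of both expansions are seen only through memoryless noise. There is a sharp threshold, governed by the sum $R$ of the fractions of information that survive in the two expansions. If $R<1$, the two noisy sequences have finite mutual information, and the conditional law of the number has dimension $1-R$. If $R>1$ and the noise keeps different digits statistically apart, the two sequences determine the number almost surely, and Lochs' count changes by only $O(\log n)$. The results hold for every integer base and for a class of deterministic and random number systems that contains the continued fraction.
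\end{abstract}

\maketitle

\section{Introduction}

The decimal expansion and the continued fraction expansion of a real number both encode it completely. It is much less clear how much a part of one of them says about the other. The first answer is due to Lochs \cite{Loc64}. If $m(n,x)$ is the number of continued fraction digits that are fixed by the first $n$ decimal digits of $x$, then for Lebesgue almost every $x$,
\begin{equation}\label{q:lochs}
\lim_{n\to\infty}\frac{m(n,x)}{n}=\frac{6\log 2\log 10}{\pi^2}.
\end{equation}
Faivre \cite{Fai98} found a Central Limit Theorem for $m(n,x)$ and J.~Wu \cite{Wu08} a law of the iterated logarithm. The constant in \eqref{q:lochs} is a quotient of entropies, and in this form the theorem extends to many pairs of interval maps \cite{BDK06,DF01}. Kalle, Verbitskiy and Zeegers \cite{KVZ22} proved it for random number systems, with fiber entropy in place of entropy. In \cite{KVZ23} they studied the question for $\beta$-encoders, circuits whose parameters are subject to noise.

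\vskip .2cm
In the Lochs theorems above the given digits are known exactly. In this article we suppose that all digits, in both expansions, may be erased, corrupted or only partly visible. A single expansion offers no protection against such noise, since changing one digit gives another equally plausible number; see \cite{LN06} for this obstruction in a dynamical setting. We show that two expansions together correct errors, and that they do so up to the exact limit set by counting information.

\vskip .2cm
Let $X$ be uniformly distributed on $(0,1)$, with digits $d_1,d_2,\ldots$ in an integer base $b\ge2$ and digits $a_1,a_2,\ldots$ in a second number system $\mathcal T$ of entropy $h$. We require $\mathcal T$ to be \emph{non-resonant}. This class is defined in the next section. It contains the continued fraction, for which $h=\pi^2/(6\log2)$, a large family of other nonlinear expansions, and random number systems of the kind studied in \cite{KVZ22}. A \emph{channel} assigns to each digit a probability measure on some space of outputs. Given channels $W$ and $V$, we observe
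\[ Y=(Y_n)_{n\ge1},\quad Y_n\sim W_{d_n},\qquad\qquad Z=(Z_j)_{j\ge1},\quad Z_j\sim V_{a_j},\]
where the outputs are independent given the digits. If $\mathcal T$ is random, the $j$-th random choice is also observed and is included in $Z_j$. With $H$ denoting entropy and $I$ mutual information, put
\[ R_W=1-\frac{H(d_1\mid Y_1)}{\log b},\qquad R_V=1-\lim_{m\to\infty}\frac{H(a_1,\ldots,a_m\mid Z_1,\ldots,Z_m)}{mh},\qquad R=R_W+R_V.\]
Thus $R_W,R_V\in[0,1]$ are the fractions of the two expansions that survive the noise.

\vskip .2cm
Write $D_n(x)$ and $C_m(x)$ for the open cylinders of level $n$ in base $b$ and of level $m$ for $\mathcal T$ that contain $x$, so that $m(n,x)=\sup\{m: D_n(x)\subseteq C_m(x)\}$. Let $\pi_n$ be the conditional law of $X$ given $Y_1,\ldots,Y_n$ and $Z$. We define the \emph{noisy Lochs index} by
\[ m^*(n)=\sup\{m\ge0 : \pi_n(C_m(X))>1/2\}.\]
It is the number of leading digits $a_j$ that are correctly restored by choosing the cylinders of conditional probability greater than $1/2$. We call the observations \emph{separating} if
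\[ \inf_{d\ne d'}\|W_d-W_{d'}\|_{TV}>0,\qquad \inf_{a\ne a'}\|V_a-V_{a'}\|_{TV}>0,\]
and $\mathcal T$ satisfies condition (s4) below, which always holds for the continued fraction. Our first result is the following Noisy Lochs' Theorem.

\begin{theorem}\label{t:lochs}
Let $\mathcal T$ be a non-resonant number system.
\begin{itemize}
\item[(i)] If $R>1$, $R_V<1$ and the observations are separating, then almost surely
\[ m^*(n)=m(n,X)+O(\log n),\qquad\text{and in particular}\qquad \lim_{n\to\infty}\frac{m^*(n)}{n}=\frac{\log b}{h}.\]
\item[(ii)] If $R<1$, then almost surely $\limsup_{n\to\infty}m^*(n)<\infty$.
\end{itemize}
\end{theorem}

So the constant in \eqref{q:lochs} does not decrease gradually with the noise. It keeps its full value above the threshold and is zero below it. Above the threshold even the theorems of Faivre and J.~Wu hold for $m^*(n)$, with unchanged constants. The assumption $R_V<1$ only excludes the case in which $Z$ alone already has full information rate. Theorem~\ref{t:lochs} rests on the next result, in which $\pi$ denotes the conditional law of $X$ given all of $Y$ and $Z$.

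\begin{theorem}\label{t:main}
Let $\mathcal T$ be a non-resonant number system and let $W,V$ be arbitrary channels.
\begin{itemize}
\item[(i)] Suppose that $R<1$. There are $C,c>0$ such that
\[ I\big((Y_k)_{k>n}\,;Z\big)\le Ce^{-c\sqrt n}\qquad\text{for all }n\ge0.\]
In particular $I(Y;Z)<\infty$, and the law of $(Y,Z)$ is absolutely continuous with respect to the product of its marginals. Moreover, almost surely
\[ \lim_{n\to\infty}-\frac{\log\pi(D_n(X))}{n\log b}=1-R.\]
\item[(ii)] Suppose that $R>1$. The law of $(Y,Z)$ is singular with respect to the product of its marginals, and $\pi$ is almost surely purely atomic. If the observations are separating, then $\pi=\delta_X$ almost surely, so $X$ is a measurable function of $(Y,Z)$.
\end{itemize}
\end{theorem}

For example, a random $51\%$ of the decimal digits together with a random $50\%$ of the partial quotients determine almost every number exactly. With $49\%$ and $50\%$, the two infinite samples share only finitely many bits of information. The theorem also has content without any random noise: the whole sequence of parities of the decimal digits and the whole sequence of parities of the partial quotients have finite mutual information.

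\vskip .2cm
Two lines of earlier work are closest to Theorem~\ref{t:main}. Bergelson and Son \cite{BS22} proved that almost every number is jointly normal in base $b$ and for the continued fraction. This is a statement about frequencies of finite blocks, whereas part (i) concerns the law of the entire sequences. Furstenberg's intersection conjecture \cite{Fur70}, proved by Shmerkin \cite{Shm19} and M.~Wu \cite{Wu19}, bounds the dimension of the intersection of two sets defined by digit restrictions in independent bases. The number $\max(0,1-R)$ is the analogue of that bound for conditional laws. A dimension bound cannot, however, detect $o(n)$ wrong digits or $o(n)$ bits of shared information. Both parts of Theorem~\ref{t:main} reduce such errors to $O(1)$. To our knowledge neither of the two theorems was known for any pair of expansions.

\vskip .2cm
The proof goes as follows. Inside a deep cylinder of $\mathcal T$, the tail of one expansion is a function $y\mapsto v+u\varphi(y)$ of the tail of the other. We show that the slope $u$ and the offset $v$ are spread out down to an exponentially small scale, using an oscillatory estimate in the spirit of \cite{Kau80}. They can then replace the random choice of a code. Below the threshold we average over $u$ as in Kaufman's proof \cite{Kau68} of Marstrand's projection theorem. Above it we use the list decoding argument of random coding \cite{Gal68}, which leaves countably many candidates. A small additional erasure and Kakutani's theorem \cite{Kak48} remove all but one of them.

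\vskip .2cm
Section~\ref{s:prel} introduces the number systems and collects estimates on cylinders. Section~\ref{s:main} contains the proofs of the two theorems. Examples, and the cases that remain open, are in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:prel}

Throughout, $\lambda$ is Lebesgue measure, $\TT=\RR/\mathbb Z$ and $e(x)=e^{2\pi ix}$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on $b$, $\mathcal T$, the channels and a fixed $\eps$.

\subsection{Non-resonant number systems}
Let $\mathcal I$ be a Polish space with a Borel probability measure and let $\mathcal A$ be a countable set of digits. For $i\in\mathcal I$ and $a\in\mathcal A$ let $\gamma_{i,a}:[0,1]\to[0,1]$ be a $C^2$ embedding that depends measurably on $i$. We assume that for each $i$ the intervals $\gamma_{i,a}((0,1))$ are disjoint and have total length one. Let $T_i$ be the map with these inverse branches. The system is deterministic if $\mathcal I$ is a single point.

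\vskip .2cm
Let $\omega=(\omega_j)_{j\ge1}$ be an i.i.d.\ sequence in $\mathcal I$, independent of $X$, and write $T_\omega^m=T_{\omega_m}\circ\cdots\circ T_{\omega_1}$. A word $w\in\mathcal A^m$ gives the map $\gamma_{\omega,w}=\gamma_{\omega_1,w_1}\circ\cdots\circ\gamma_{\omega_m,w_m}$ and the cylinder $C_w=\gamma_{\omega,w}((0,1))$. This defines the digits $a_j(x)$ of almost every $x$. We put
\[ \Gamma_m=\gamma_{\omega,a_1(X)\cdots a_m(X)},\qquad X_m=T_\omega^m(X),\qquad\text{so that }X=\Gamma_m(X_m).\]
For a composition $\gamma$ of inverse branches, $|\gamma|$ is the length of its image. The system is \emph{non-resonant} if there are $K\ge1$, $\theta,s\in(0,1)$ and $c_0>0$ with the following properties.
\begin{itemize}
\item[(s1)] Each composition $\gamma$ of $m$ inverse branches satisfies $|\gamma'|\le K\theta^m$ and $|\gamma''|\le K|\gamma'|$.
\item[(s2)] $\EE\,|\Gamma_1|^{-s}<\infty$.
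\item[(s3)] $\PP(\log|\Gamma_m'(y)|\in J)\le K\lambda(J)$ for all $m\ge1$, all $y\in[0,1]$ and all intervals $J$ with $\lambda(J)\ge e^{-c_0m}$.
\end{itemize}
The first two are the usual conditions of expansion, distortion and tails. The third says that the lengths of cylinders do not cluster. The extra condition in the definition of separating observations is
\begin{itemize}
\item[(s4)] Almost surely there is no $x\neq X$ such that $x-X\in\mathbb Q$ and $T_\omega^m(x)=T_\omega^m(X)$ for some $m$.
\end{itemize}
Set $\kappa=e^K$. By (s1) the function $\log|\gamma'|$ is $K$-Lipschitz, so for all compositions $\gamma,\beta$,
\begin{equation}\label{q:dist}
\kappa^{-1}|\gamma|\le|\gamma'|\le\kappa|\gamma|,\qquad \kappa^{-1}|\gamma||\beta|\le|\gamma\circ\beta|\le\kappa|\gamma||\beta|.
\end{equation}

\subsection{Information rates}
The output spaces of the channels are standard Borel spaces, and $\omega_j$ is a part of $Z_j$. Put $\zeta_j=(a_j,Z_j)$ and let $\sigma$ denote the left shift on sequences. We often use the following \emph{renewal property}: given $\zeta_1,\ldots,\zeta_m$, the law of $(X_m,\sigma^mZ)$ has density
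\begin{equation}\label{q:renew}
(x,z)\mapsto|\Gamma_m'(x)|/|\Gamma_m|\in[\kappa^{-1},\kappa]
\end{equation}
with respect to the law of $(X,Z)$.

\vskip .2cm
Let $\rho(w|z)$ be the probability, given by Bayes' formula, that $a_1\cdots a_m=w$ when $Z_1\cdots Z_m=z$. Let $\nu=\nu_Z$ be the conditional law of $X$ given $Z$. Then
\begin{equation}\label{q:rho}
\kappa^{-2}\le\frac{\rho(ww'|zz')}{\rho(w|z)\rho(w'|z')}\le\kappa^2,\qquad \kappa^{-2}\le\frac{\nu(C_w)}{\rho(w|Z_1\cdots Z_m)}\le\kappa^2 .
\end{equation}
The first pair of bounds follows from \eqref{q:dist}. The second follows by summing over $w'$ and applying martingale convergence. Define
\[ F_m=-\log\rho(a_1\cdots a_m|Z_1\cdots Z_m),\qquad G_m=-\log|\Gamma_m|.\]
These are non-negative functions of $\zeta_1,\ldots,\zeta_m$. Their means are the entropies of $a_1\cdots a_m$ given $Z_1\cdots Z_m$ and given $\omega$, respectively.

\begin{lemma}\label{l:ld}
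There are constants $h>0$ and $H_V\in[0,h]$ such that $G_m/m\to h$ and $F_m/m\to H_V$ almost surely and in $L^1$. For each $\eps>0$ and all $j,m\geq 0$,
\[ \PP(|G_m\circ\sigma^j-mh|>\eps m)+\PP(|F_m\circ\sigma^j-mH_V|>\eps m)\le Ce^{-cm}.\]
\end{lemma}

Here $h$ is the entropy of $\mathcal T$, or the fiber entropy in the terminology of \cite{KVZ22}, and $R_V=1-H_V/h$.

\begin{proof}
Let $f_m$ be $F_m$ or $G_m$. By \eqref{q:dist} and \eqref{q:rho}, $|f_{m+r}-f_m-f_r\circ\sigma^m|\le2K$. Jensen's inequality and (s2) give
\[ \EE e^{sF_1}=\EE\sum_a\rho(a|Z_1)^{1-s}\le\EE\sum_a\lambda(C_a)^{1-s}=\EE e^{sG_1}<\infty.\]
By \eqref{q:renew}, the laws of the sequences $\sigma^m\zeta$ have densities in $[\kappa^{-1},\kappa]$ with respect to the law of $\zeta$. A weak$^*$ limit of their Ces\`aro averages gives an equivalent invariant measure with such a density. It is ergodic: an invariant event $E$ has $\PP(E\mid\zeta_1,\ldots,\zeta_m)\ge\PP(E)/\kappa$ for all $m$, so L\'evy's zero-one law applies. By Kingman's theorem $f_m/m$ converges to a constant $\bar f$, almost surely and in $L^1$. Condition (s1) gives $h>0$, and $\EE F_m\le\EE G_m$ gives $H_V\le h$.

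For $0\le t\le s$, \eqref{q:renew} and convexity give
\[ \EE(e^{tf_1\circ\sigma^j}\mid\zeta_1,\ldots,\zeta_j)\le1+\kappa(\EE e^{tf_1}-1)\le1+Ct.\]
Hence $\EE e^{tf_r}\le e^{Ctr}$. Fix $A$ with $A\eps/2\ge\log(4\kappa)$. The variables $e^{Af_r/r}$ are bounded in $L^2$ for large $r$. We can therefore fix $r>8K/\eps$ such that $\EE e^{\pm A(f_r/r-\bar f)}\le2$. By \eqref{q:renew} and Markov's inequality,
\[ \PP\Big(\Big|\sum_{i<N}f_r\circ\sigma^{ir}-Nr\bar f\Big|>\frac{\eps Nr}2\Big)\le2(2\kappa)^Ne^{-A\eps N/2}\le2^{1-N}.\]
The sum differs from $f_{Nr}$ by at most $2KN\le\eps Nr/4$. Since $f_{m'}\ge f_m-2K$ for $m'\ge m$, the bound follows for all $m$ when $j=0$. By \eqref{q:renew} it follows for all $j$.
\end{proof}

Let $L_n(x)$ be the conditional density of $X$ given $Y_1,\ldots,Y_n$. It is constant on the $b$-adic intervals of level $n$. For a given string $\mathbf y$ of $n$ outputs we also write it as $L_{\mathbf y}(x)$. The variable $\log L_n(X)$ is a sum of $n$ i.i.d.\ variables $\xi$ with $\EE\xi=R_W\log b$, $\xi\le\log b$ and $\EE e^{-\xi}\le1$. By Cram\'er's theorem,
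\begin{equation}\label{q:cramer}
\PP\big(|\log_bL_n(X)-nR_W|>\eps n\big)\le Ce^{-cn}.
\end{equation}
Bayes' formula gives
\begin{equation}\label{q:bayes}
\pi_n(dx)=M_n^{-1}L_n(x)\,\nu(dx),\qquad M_n=\int L_n\,d\nu,
\end{equation}
and $M_n$ is the density of the law of $((Y_1,\ldots,Y_n),Z)$ with respect to the product of its two marginals.

\subsection{Comparing cylinders}
Let $j_n$ be the least $j$ with $|\Gamma_j|\le b^{-n}$.

\begin{lemma}\label{l:cyl}
There is a constant $B$ such that almost surely, for all large $n$,
\[ C_{j_n+\lceil B\log n\rceil}(X)\subseteq D_n(X)\subseteq C_{j_n-\lceil B\log n\rceil}(X).\]
Moreover, almost surely $j_n/n\to(\log b)/h$, $m(n,X)=j_n+O(\log n)$ and
\begin{equation}\label{q:dimnu}
-\frac{\log\nu(D_n(X))}{n\log b}\to1-R_V.
\end{equation}
\end{lemma}

\begin{proof}
The limit of $j_n/n$ follows from Lemma~\ref{l:ld}. By the Borel--Cantelli Lemma, almost surely for all large $n$ and $j$,
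\[ \dist(X,\partial D_n(X))\ge n^{-2}b^{-n},\qquad \dist(X,\partial C_j(X))\ge j^{-2}|\Gamma_j|.\]
Also
\begin{equation}\label{q:shrink}
|\Gamma_{j+k}|\le\kappa K\theta^k|\Gamma_j|.
\end{equation}
Together with $|\Gamma_{j_n}|\le b^{-n}<|\Gamma_{j_n-1}|$ this gives both inclusions, and they give the estimate for $m(n,X)$. Finally $-\log\nu(C_j(X))=F_j+O(1)$ by \eqref{q:rho}, so the inclusions imply \eqref{q:dimnu}.
\end{proof}

\section{Proofs of the main results}\label{s:main}

\subsection{The position of the $b$-adic grid in a cylinder}
For a composition $\gamma$ of inverse branches put $n(\gamma)=\lfloor-\log_b|\gamma'(0)|\rfloor$ and
\[ u(\gamma)=b^{n(\gamma)}|\gamma'(0)|,\qquad v(\gamma)=b^{n(\gamma)}\gamma(0)\bmod1,\qquad \varphi_\gamma(y)=\frac{\gamma(y)-\gamma(0)}{|\gamma'(0)|}.\]
We call $\operatorname{fr}(\gamma)=(u(\gamma),v(\gamma),\varphi_\gamma)$ the \emph{frame} of $\gamma$. By construction,
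\begin{equation}\label{q:frame}
b^{n(\gamma)}\gamma(y)\equiv v(\gamma)+u(\gamma)\varphi_\gamma(y)\pmod 1.
\end{equation}
Frames lie in $[1/b,1]\times\TT\times\mathcal F$, where $\mathcal F$ is the set of $C^1$ maps $\varphi:[0,1]\to\RR$ with $\varphi(0)=0$ and $\kappa^{-1}\le|\varphi'|\le\kappa$, equipped with the $C^1$ distance. For a function $\Phi$ on this space, $\|\Phi\|$ is the sum of its supremum norm and its Lipschitz constant. The aim of this subsection is the following bound.

\begin{prop}\label{p:frame}
For all $j\ge1$ and all Lipschitz functions $\Phi\ge0$,
\[ \EE\,\Phi(\operatorname{fr}(\Gamma_j))\le Cj\sup_{\varphi\in\mathcal F}\int_{1/b}^1\int_\TT\Phi(u,v,\varphi)\,dv\,du+C\|\Phi\|e^{-cj}.\]
\end{prop}

Condition (s3) will control $u$. To control $v$ we first prove a lemma. Put $B_0=2h+3c_0$.

\begin{lemma}\label{l:osc}
There is $c_1>0$ such that for all $m\ge1$, $\tau\in\RR$, $|\xi|\ge e^{B_0m}$ and all measurable $g$ with $|g|\le1$,
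\[ \big|\EE\big[g(\sigma^m\omega,X_m)\,|\Gamma_m'(X_m)|^{i\tau}e(\xi X)\big]\big|\le C(1+|\tau|)e^{-c_1m}.\]
\end{lemma}

\begin{proof}
Put $A_\gamma(x)=|\gamma'(x)|^{1+i\tau}/|\gamma|$ if $|\gamma|\ge e^{-2hm}$, and $A_\gamma=0$ otherwise. Then $|A_\gamma|\le C$ and $|A_\gamma'|\le C(1+|\tau|)$. By \eqref{q:renew} and Lemma~\ref{l:ld}, the quantity to be estimated is at most $\|S\|_{L^2[0,1]}+Ce^{-cm}$, where $S(x)=\EE[A_{\Gamma_m}(x)e(\xi\Gamma_m(x))]$. If $\gamma,\tilde\gamma$ are independent copies of $\Gamma_m$, then
\[ \|S\|_2^2=\EE\int_0^1A_\gamma\overline{A_{\tilde\gamma}}\,e(\xi(\gamma-\tilde\gamma))\,dx.\]
Let $\eta=e^{-c_0m}$ and divide $[0,1]$ into $\lceil1/\eta\rceil$ equal intervals. Consider one of them, with left endpoint $x_0$. By (s3), the event $\big|\log|\gamma'(x_0)|-\log|\tilde\gamma'(x_0)|\big|\le3K\eta$ has probability at most $C\eta$. Outside this event the two logarithms differ by at least $K\eta$ on the whole interval. With $M=\max(|\gamma|,|\tilde\gamma|)$, we then have
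\[ |\gamma'-\tilde\gamma'|\ge c\eta M,\qquad|\gamma''-\tilde\gamma''|\le CM\]
on the interval. We may assume $M\ge e^{-2hm}$. Integration by parts bounds the integral over the interval by $C(1+|\tau|)/(|\xi|\eta M)$. Summing over the intervals,
\[ \|S\|_2^2\le C\eta+C(1+|\tau|)\eta^{-2}e^{2hm}|\xi|^{-1}\le C(1+|\tau|)\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:frame}]
We may assume that $j$ is large. Let $t>0$ be a small constant and set
\[ k=\lfloor tj\rfloor,\qquad j'=j-k,\qquad\eta=e^{-tj},\qquad m=\lfloor hj/(2B_0)\rfloor\le j'.\]
Fix a composition $\beta$ of $k$ branches with $|\beta|\ge e^{-2hk}$, and put $\gamma=\Gamma_{j'}\circ\beta$. We claim that each box $Q\subseteq[1/b,1]\times\TT$ with sides of length at most $\eta$ satisfies
\begin{equation}\label{q:box}
\PP\big((u(\gamma),v(\gamma))\in Q\big)\le Cj\eta^2.
\end{equation}

If $t$ is small, Lemma~\ref{l:ld} shows that $hj/2\le n(\gamma)\log b\le2hj$ outside an event of probability $C\eta^2$. Fix one of the $O(j)$ integers $n$ in this range. Let $\Omega$ be the event that $n(\gamma)=n$ and $(u(\gamma),v(\gamma))\in Q$. Put $E=\beta([0,\eta])$, so that $\lambda(E)\ge\eta e^{-2hk}/\kappa$. On $\Omega\cap\{X_{j'}\in E\}$ we have
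\[ \log|\Gamma_{j'}'(X_{j'})|=\log u(\gamma)-n\log b-\log|\beta'(0)|+O(\eta),\qquad b^nX\equiv v(\gamma)+O(\eta)\pmod 1.\]
These two quantities therefore lie in fixed intervals of length $O(\eta)$, in $\RR$ and in $\TT$. Majorise the indicators of these intervals by smooth bump functions $0\le\psi_1,\psi_2\le1$, supported on intervals of length $O(\eta)$, such that
\[ \int(1+|\tau|)|\hat\psi_1(\tau)|\,d\tau\le C/\eta,\qquad\sum_{r\in\mathbb Z}|\hat\psi_2(r)|\le C.\]
By \eqref{q:renew},
\[ \kappa^{-1}\lambda(E)\PP(\Omega)\le\EE\big[1_E(X_{j'})\,\psi_1(\log|\Gamma_{j'}'(X_{j'})|)\,\psi_2(b^nX)\big].\]

Expand $\psi_2$ in its Fourier series. The constant term contributes at most
\[ C\eta\int_E\EE\,\psi_1(\log|\Gamma_{j'}'(y)|)\,dy\le C\eta^2\lambda(E),\]
by \eqref{q:renew} and (s3), provided $t\le c_0/2$. In the other terms write $\psi_1$ as a Fourier integral. By the chain rule, $1_E(X_{j'})|\Gamma_{j'}'(X_{j'})|^{i\tau}$ equals $|\Gamma_m'(X_m)|^{i\tau}$ times a function of $(\sigma^m\omega,X_m)$ of modulus at most one. The frequencies satisfy $|rb^n|\ge e^{B_0m}$. By Lemma~\ref{l:osc} these terms contribute at most $C\eta^{-1}e^{-c_1m}$ in total, which is at most $C\eta^2\lambda(E)$ if $t$ is small. Hence $\PP(\Omega)\le C\eta^2$, and \eqref{q:box} follows.

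Now write $\Gamma_j=\Gamma_{j'}\circ\beta$, where $\beta$ is random. By \eqref{q:renew}, the law of $(\Gamma_{j'},\beta)$ is at most $\kappa$ times the product of the laws of $\Gamma_{j'}$ and $\Gamma_k$. The event $|\beta|<e^{-2hk}$ has probability at most $Ce^{-ck}$. By (s1), $\varphi_{\Gamma_j}$ is within $C\theta^k$ of one of $\pm\varphi_\beta$. Replace $\varphi_{\Gamma_j}$ by $\pm\varphi_\beta$ and divide $[1/b,1]\times\TT$ into boxes with sides comparable to $\eta$. On each box, $\Phi(\cdot,\cdot,\pm\varphi_\beta)$ exceeds its average by at most $C\|\Phi\|\eta$. Applying \eqref{q:box} gives the result.
\end{proof}

We record an elementary fact for checking Lipschitz bounds. If two frames are at distance $\Delta$, their functions $y\mapsto v+u\varphi(y)$ differ by at most $C\Delta$. Since $u|\varphi'|$ is bounded above and below,
\begin{equation}\label{q:cell}
\lambda\{y:\text{the two values lie in different $b$-adic intervals of length }\delta\}\le C\Delta/\delta.
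\end{equation}

\subsection{Below the threshold}
When $R<1$, the next base $b$ digit is almost impossible to predict. This remains so when all of $Z$ is known and all but the most recent digits are given exactly.

\begin{prop}\label{p:sub}
Suppose that $R<1$. Let $\mathcal G_N$ be the $\sigma$-algebra generated by $Z$, by $Y_1,\ldots,Y_N$ and by $d_1,\ldots,d_{N-\lfloor\sqrt N\rfloor}$. Then $I(d_{N+1};\mathcal G_N)\le Ce^{-c\sqrt N}$.
\end{prop}

\begin{proof}
We may assume that $N$ is large. Relative entropy is at most the $\chi^2$-divergence, so
\[ I(d_{N+1};\mathcal G_N)\le b\sum_{d}\EE\big|\PP(d_{N+1}=d\mid\mathcal G_N)-1/b\big|.\]
Fix a digit $d$ and put $g=1_{\{d\}}-1/b$. It suffices to prove
\begin{equation}\label{q:goal}
|\EE[Ug(d_{N+1})]|\le Ce^{-c\sqrt N}\qquad\text{for all $\mathcal G_N$-measurable $U$ with $|U|\le1$.}
\end{equation}

\emph{Step 1: passing to a cylinder.} Put $\ell_0=\lfloor\sqrt N\rfloor$ and let $J$ be the least $j$ with $n(\Gamma_j)\ge N-\ell_0$. By (s1), $J\le C_1N$ for a constant $C_1$. By Lemma~\ref{l:ld} there is $c_2>0$ with $\PP(J<c_2N)\le Ce^{-cN}$. If $n(\Gamma_J)>N-\ell_0/2$, then one of the first $C_1N$ inverse branches used by $X$ has an image of length at most $Cb^{-\ell_0/2}$. By (s2) and \eqref{q:renew} this has probability at most $CNb^{-s\ell_0/2}$. It remains to consider the $O(N^2)$ events
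\[ \Omega_{j,n}=\{J=j,\ n(\Gamma_j)=n\},\qquad c_2N\le j\le C_1N,\quad \ell_0/2\le N-n\le\ell_0.\]

Fix one of them and put $\ell=N-n$ and $\delta=b^{-\ell}$. For a string $\mathbf y$ of $\ell$ outputs of $W$ define
\[ f_{\mathbf y}(x)=L_{\mathbf y}(x)\,g(d_{\ell+1}(x))\quad\text{for }x\in[0,1),\]
and $f_{\mathbf y}=0$ on the rest of $\RR$. Let
\[ \Phi(u,v,\varphi)=\sum_{r\in\mathbb Z}\EE\,\Big|\int f_{\mathbf y}(v+u\varphi(y)-r)\,|\varphi'(y)|\,\nu_Z(dy)\Big|,\]
where $\mathbf y$ has the law of $Y_1\cdots Y_\ell$ and is taken \emph{independent} of $Z$.

Condition on $\zeta_1,\ldots,\zeta_j$, which determine $\Omega_{j,n}$ and the frame $(u,v,\varphi)$ of $\Gamma_j$. By \eqref{q:renew} and \eqref{q:frame}, on $\Omega_{j,n}$ the triple $(X_j,\sigma^jZ,Y_{n+1}\cdots Y_N)$ has conditional law
\[ \frac{|\varphi'(y)|}{|\varphi(1)|}\,L_{\mathbf y}(v+u\varphi(y)\bmod1)\;\nu_z(dy)\,\PP(Z\in dz)\,\PP(Y_1\cdots Y_\ell\in d\mathbf y).\]
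The integer $r=\lfloor v+u\varphi(X_j)\rfloor$ determines $d_1,\ldots,d_n$. Given $r$, the outputs $Y_1,\ldots,Y_n$ are independent of the triple. After averaging over these outputs, $U$ becomes a function of $(r,z,\mathbf y)$ bounded by one. Since $|\varphi(1)|\ge1/\kappa$, we obtain
\begin{equation}\label{q:red}
|\EE[Ug(d_{N+1})1_{\Omega_{j,n}}]|\le\kappa\,\EE\,\Phi(\operatorname{fr}(\Gamma_j)).
\end{equation}
We have $\EE\nu_Z=\lambda$ and $\EE|f_{\mathbf y}(x)|\le1$ for each $x$. Also, $f_{\mathbf y}$ is constant on $b$-adic intervals of length $\delta/b$. Together with \eqref{q:cell} these facts give $\|\Phi\|\le C/\delta$.

\vskip .2cm
\emph{Step 2: truncation.} The assumption $R<1$ means that $R_W<H_V/h$. Fix $\eps>0$ such that
\[ \alpha:=\frac{H_V-\eps}{h+\eps}>R_W+2\eps.\]
Let $f$ be the restriction of $f_{\mathbf y}$ to $\{L_{\mathbf y}\le\delta^{-R_W-\eps}\}$. Then $\|f\|_2^2\le\delta^{-R_W-\eps}$, and $\EE\|f_{\mathbf y}-f\|_1\le Ce^{-c\ell}$ by \eqref{q:cramer}.

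Put $m_0=\lceil\eps\ell\log b/(h+\eps)\rceil$. Let $\tilde\nu$ be the restriction of $\nu_Z$ to the points $y$ for which
\[ \rho(a_1(y)\cdots a_m(y)|Z_1\cdots Z_m)\le e^{-m(H_V-\eps)},\qquad\lambda(C_m(y))\ge e^{-m(h+\eps)}\qquad\text{for all }m\ge m_0.\]
By Lemma~\ref{l:ld}, the expected mass of $\nu_Z-\tilde\nu$ is at most $Ce^{-c\ell}$. For $m\ge m_0$, an interval of length $e^{-m(h+\eps)}$ meets at most two level $m$ cylinders that carry mass for $\tilde\nu$. By \eqref{q:rho}, each of them has mass at most $\kappa^2e^{-m(H_V-\eps)}$. For longer intervals we bound the mass by one. It follows that every interval of length $t$ has $\tilde\nu$-measure at most $C\delta^{-\eps}t^\alpha$.

For $\varphi\in\mathcal F$, the measure $\mu=\varphi_*(|\varphi'|\tilde\nu)$ satisfies the same bound. Therefore
\begin{equation}\label{q:kauf}
\int_{1/b}^1|\hat\mu(u\xi)|^2du\le C\int_\RR e^{-\pi u^2}|\hat\mu(u\xi)|^2du=C\iint e^{-\pi\xi^2(x-x')^2}d\mu(x)\,d\mu(x')\le C\delta^{-\eps}|\xi|^{-\alpha}.
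\end{equation}

\vskip .2cm
\emph{Step 3: averaging over the frame.} The function $f$ has integral zero on every $b$-adic interval of length $\delta$. Its primitive thus has $L^2$ norm at most $\delta\|f\|_2$, and so $\int|\hat f(\xi)|^2\xi^{-2}d\xi\le C\delta^2\|f\|_2^2$. Since $|\xi|^{-\alpha}\le\delta^\alpha+\delta^{\alpha-2}\xi^{-2}$, Plancherel's theorem and \eqref{q:kauf} give
\[ \int_{1/b}^1\int_\RR\Big|\int f(v+ux)\,d\mu(x)\Big|^2dv\,du\le C\delta^{-\eps}\int|\hat f(\xi)|^2|\xi|^{-\alpha}d\xi\le C\delta^{\alpha-R_W-2\eps}.\]
The innermost integral vanishes unless $|v|\le1+\kappa$, so the Cauchy--Schwarz inequality turns this into an $L^1$ bound. The parts removed in Step 2 contribute at most $Ce^{-c\ell}$ to the expected $L^1$ norm, by Fubini's theorem and $\|f_{\mathbf y}\|_1\le1$. Hence
\[ \int_{1/b}^1\int_\TT\Phi(u,v,\varphi)\,dv\,du\le Ce^{-c\ell}\qquad\text{for all }\varphi\in\mathcal F.\]
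By Proposition~\ref{p:frame}, the right-hand side of \eqref{q:red} is at most $CNe^{-c\ell_0}+Cb^{\ell_0}e^{-cN}$. Summing over $j$ and $n$ proves \eqref{q:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Given $d_{N+1}$, the output $Y_{N+1}$ is independent of $\mathcal G_N$. Thus $I(Y_{N+1};\mathcal G_N)\le Ce^{-c\sqrt N}$. By the chain rule, $I((Y_k)_{k>n};Z)$ is at most the sum of these terms over $N\ge n$. This gives the first bound.

Finite relative entropy implies absolute continuity. So $M_n$ converges almost surely to a limit in $(0,\infty)$. By \eqref{q:bayes}, \eqref{q:cramer} and \eqref{q:dimnu}, almost surely
\begin{equation}\label{q:pin}
\pi_n(D_n(X))=M_n^{-1}L_n(X)\,\nu(D_n(X))=b^{-n(1-R+o(1))}.
\end{equation}
Put $Q_n=\pi(D_n(X))/\pi_n(D_n(X))$. Then $\EE Q_n^{-1}\le1$, and
\[ \EE\log Q_n=I\big(d_1\cdots d_n;(Y_k)_{k>n}\mid Y_1\cdots Y_n,Z\big)\le\sum_{N\ge n}I(Y_{N+1};d_1\cdots d_n,Y_1\cdots Y_N,Z).\]
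The terms with $N-\lfloor\sqrt N\rfloor\ge n$ have a bounded sum by Proposition~\ref{p:sub}. There are $O(\sqrt n)$ other terms, each at most $\log b$. Hence $\EE|\log Q_n|\le C\sqrt n$, and so $n^{-1}\log Q_n\to0$ almost surely along $n=k^4$. With \eqref{q:pin} this gives the limit along fourth powers. The full limit follows because $\pi(D_n(X))$ is decreasing in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lochs}(ii)]
By Theorem~\ref{t:main}(i), almost surely $\pi(\{X\})=0$, so $\pi(C_J(X))<1/2$ for some $J$. By martingale convergence $\pi_n(C_w)\to\pi(C_w)$ almost surely for every word $w$. Hence $m^*(n)<J$ for all large $n$.
\end{proof}

\subsection{Above the threshold}
Now suppose that $R>1$. Fix a small $\eps>0$ such that
\[ \chi:=R_W-2\eps-\frac{H_V+\eps}{h-\eps}>0.\]
Let $A$ be a large constant. For an index $j$ put
\[ \ell=\ell_j=\lceil A\log j\rceil,\qquad\delta=b^{-\ell},\qquad k=\lceil\ell\log b/(h-\eps)\rceil.\]
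To a string $\mathbf y$ of $\ell$ outputs of $W$, and to a value $z$ of $Z_1\cdots Z_k$, we assign the lists
\[ \mathcal U(\mathbf y)=\{x\in\TT:L_{\mathbf y}(x)\ge\delta^{-R_W+\eps}\},\qquad\mathcal W(z)=\{w\in\mathcal A^k:\rho(w|z)\ge e^{-k(H_V+\eps)},\ \lambda(C_w)\le\delta\}.\]
Here $C_w$ is formed with the random choices recorded in $z$. Markov's inequality gives
\begin{equation}\label{q:lists}
\lambda(\mathcal U(\mathbf y))\le\delta^{R_W-\eps},\qquad\#\mathcal W(z)\le C\delta^{-(H_V+\eps)/(h-\eps)}\le C\delta^{-1}.
\end{equation}
Consider a point $x$ whose digits are all defined, and let $n=n(\gamma_{\omega,a_1(x)\cdots a_j(x)})$. We only use $j$ so large that $n\ge0$ for all $x$. We say that $x$ \emph{passes test $j$} if
\[ a_{j+1}(x)\cdots a_{j+k}(x)\in\mathcal W(Z_{j+1}\cdots Z_{j+k})\qquad\text{and}\qquad b^nx\bmod1\in\mathcal U(Y_{n+1}\cdots Y_{n+\ell}).\]

\begin{prop}\label{p:super}
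If $A$ is large enough, then almost surely the following holds for all large $j$. The point $X$ passes test $j$, and every $x\in C_j(X)$ that passes test $j$ lies in $C_{j+1}(X)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:ld}, $X$ fails the first condition of test $j$ with probability at most $Ce^{-c\ell_j}$. This is summable if $A$ is large. By \eqref{q:cramer} and the Borel--Cantelli Lemma, almost surely for all large $n$ and all $\ell\ge\frac A2\log n$, the point $b^nX\bmod1$ lies in the list of length $\ell$ formed from $Y_{n+1}\cdots Y_{n+\ell}$. Since $n(\Gamma_j)\to\infty$ and eventually $n(\Gamma_j)\le j^2$, the point $X$ passes all tests from some index on.

By (s2) and \eqref{q:renew}, the probability that $X_j$ is within $\delta^\eps$ of the boundary of its level one cylinder is at most
\[ \kappa\big(\PP(|\Gamma_1|\le\delta^{\eps/2})+2\delta^{\eps/2}\big)\le C\delta^{s\eps/2}.\]
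Let $\Omega_j'$ be the event that $X_j$ is not this close to the boundary, and that some $x\in C_j(X)\setminus C_{j+1}(X)$ passes test $j$. On $\Omega_j'$, the point $T_\omega^j(x)$ lies in a cylinder $C_w$ with $w$ in the list, and the midpoint $y_w$ of $C_w$ satisfies $|y_w-X_j|\ge\delta^\eps$. If $(u,v,\varphi)$ is the frame of $\Gamma_j$, then by \eqref{q:frame} the point $v+u\varphi(y_w)$ is within $\kappa\delta$ of $\mathcal U(Y_{n+1}\cdots Y_{n+\ell})$, where $n=n(\Gamma_j)$.

Let $\psi_{\mathbf y}:\TT\to[0,1]$ be the $\delta^{-1}$-Lipschitz function that decreases linearly with the distance to $\mathcal U(\mathbf y)$, from $1$ at distances up to $\kappa\delta$ to $0$ at distance $(\kappa+1)\delta$. The set $\mathcal U(\mathbf y)$ is a union of intervals of length $\delta$, so $\int\psi_{\mathbf y}\le C\delta^{R_W-\eps}$. Define
\[ \Phi(u,v,\varphi)=\EE\sum_{w\in\mathcal W(Z_1\cdots Z_k),\ |y_w-X|\ge\delta^\eps}\psi_{\mathbf y}(v+u\varphi(y_w)),\]
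where, given $(X,Z)$, the string $\mathbf y$ is obtained by sending the first $\ell$ base $b$ digits of $v+u\varphi(X)\bmod1$ through $W$. By \eqref{q:renew},
\[ \PP(\Omega_j')\le\kappa\,\EE\,\Phi(\operatorname{fr}(\Gamma_j)),\]
and \eqref{q:cell} and \eqref{q:lists} give $\|\Phi\|\le C\delta^{-2}$.

To integrate $\Phi$, fix $(X,Z)$ and $w$ and substitute $v'=v+u\varphi(X)$. The law of $\mathbf y$ then depends only on $v'$, and the argument of $\psi_{\mathbf y}$ is $v'+u\Delta$ with $\Delta=\varphi(y_w)-\varphi(X)$. Since $\delta^\eps/\kappa\le|\Delta|\le\kappa$,
\[ \int_{1/b}^1\psi_{\mathbf y}(v'+u\Delta)\,du\le C\delta^{-\eps}\int_\TT\psi_{\mathbf y}\le C\delta^{R_W-2\eps}.\]
Summing over $w$ with \eqref{q:lists}, we find $\iint\Phi\,dv\,du\le C\delta^\chi$ for every $\varphi\in\mathcal F$. By Proposition~\ref{p:frame},
\[ \PP(\Omega_j')\le Cj\delta^\chi+C\delta^{-2}e^{-cj}.\]
As $\delta$ is comparable to $j^{-A\log b}$, this bound and $\delta^{s\eps/2}$ are summable in $j$ when $A$ is large. The Borel--Cantelli Lemma completes the proof.
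\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By \eqref{q:cramer} and \eqref{q:dimnu}, almost surely
\[ M_n\ge L_n(X)\nu(D_n(X))=b^{n(R-1+o(1))}\to\infty.\]
Under the product of the marginals, $M_n$ is a non-negative martingale and has a finite limit. So the two laws are singular.

Let $\mathcal C_J$ be the set of points that pass all tests $j\ge J$. It depends only on $(Y,Z)$. By Proposition~\ref{p:super} and induction on $j$, almost surely $\mathcal C_J\cap C_J(X)=\{X\}$ for some $J$. Hence, for almost every $(Y,Z)$, the measure $\pi$ is carried by the isolated points of the sets $\mathcal C_J$. There are only countably many such points, so $\pi$ is purely atomic.

\vskip .2cm
Now assume that the observations are separating. Let $X'$ be a conditionally independent copy of $X$ given $(Y,Z)$. We must show that $X'=X$ almost surely. Let $S$ be a random set of positions in the two sequences, which contains each position independently with probability $\eta>0$ and is independent of $(X,X',Y,Z)$. Erase the outputs at the positions in $S$, while keeping $\omega$. This gives observations $(Y^\eta,Z^\eta)$ of $X$ through two new channels.

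Erasure lowers $R_W$ by at most $\eta$. It raises $H_V$ by at most $C\eta$. Indeed, revealing the digits $a_j$ with $j\in S$ makes up for the erased outputs, and $H(a_j\mid\omega)\le\kappa\,\EE G_1$ by \eqref{q:renew}. Fix $\eta$ so small that the new rates still have sum greater than one. By the previous paragraph, the conditional law of $X$ given $(Y^\eta,Z^\eta)$ is carried by atoms $x_1,x_2,\ldots$, which we enumerate measurably. The tuples $(X,Y,Z,S)$ and $(X',Y,Z,S)$ have the same law, so both $X$ and $X'$ are almost surely among these atoms.

Condition on $(Y^\eta,Z^\eta)$. If $X=x_i$, the erased outputs have a product law $P_i$, whose factors are the measures $W_{d_n(x_i)}$ and $V_{a_j(x_i)}$ at the positions in $S$. Suppose that the digits of $x_i$ and $x_k$ differ at infinitely many positions in $S$. Then infinitely many pairs of factors have Hellinger affinity at most a constant less than one. The product of the affinities is zero, so $P_i\perp P_k$ by Kakutani's theorem \cite{Kak48}. By Bayes' formula, $\pi(\{x_i\})\pi(\{x_k\})=0$ for almost all values of the erased outputs. Thus $(X,X')=(x_i,x_k)$ has conditional probability zero.

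It follows that almost surely the digits of $X$ and $X'$ differ at only finitely many positions in $S$. Since $S$ is independent of $(X,X',\omega)$, they almost surely differ at only finitely many positions altogether. So $X'-X\in\mathbb Q$ and $T_\omega^m(X')=T_\omega^m(X)$ for some $m$. Condition (s4) gives $X'=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lochs}(i)]
By Lemma~\ref{l:cyl} it is enough to prove $m^*(n)=j_n+O(\log n)$.

For the lower bound, fix a large $J$ and construct a cylinder $\hat C_n$ from $Y_1,\ldots,Y_n$ and $Z$ as follows. Start with the level $J$ cylinder of $\pi_n$-measure greater than $1/2$. If there is none, put $\hat C_n=(0,1)$. Suppose that the current cylinder has level $j$ and is the image of $\gamma$. If $n(\gamma)+\ell_j\le n$, the data suffice to apply test $j$ to all its points. If in addition exactly one subcylinder of level $j+1$ contains points that pass, move to that subcylinder. Otherwise stop.

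Let $\Omega_J$ be the event that the conclusion of Proposition~\ref{p:super} holds for all $j\ge J$. Then $\PP(\Omega_J)\to1$. By Theorem~\ref{t:main}(ii) and martingale convergence, $\pi_n(C_J(X))\to1$ almost surely. So almost surely on $\Omega_J$, for all large $n$,
\[ \hat C_n=C_{j(n)}(X),\qquad j(n)=\min\{j\ge J:n(\Gamma_j)+\ell_j>n\}.\]
By (s1), $j(n)=O(n)$. Hence $|\Gamma_{j(n)}|\le n^{O(1)}b^{-n}$, and \eqref{q:shrink} gives $j(n)\ge j_n-O(\log n)$.

The event $E_N=\{X\in\hat C_n\text{ for all }n\ge N\}$ is $(Y,Z)$-measurable up to a null set, because $X$ is. For $n\ge N$,
\[ \pi_n(\hat C_n)\ge\PP(E_N\mid Y_1,\ldots,Y_n,Z)\longrightarrow1_{E_N}\qquad\text{almost surely}.\]
Up to a null set the events $E_N$ cover $\Omega_J$. Thus $\pi_n(C_{j(n)}(X))\to1$ almost surely on $\Omega_J$, and $m^*(n)\ge j_n-O(\log n)$ there. Now let $J\to\infty$.

For the upper bound, note that $R_V<1$ means $H_V>0$. By Lemma~\ref{l:ld} there is a constant $A'$ such that, with $k=\lceil A'\log j\rceil$, almost surely $F_k\circ\sigma^j\ge kH_V/2$ for all large $j$. Take $j=j_n+\lceil B\log n\rceil$. By Lemma~\ref{l:cyl}, $L_n$ is constant on $C_j(X)$ for large $n$. So \eqref{q:bayes} and \eqref{q:rho} give
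\[ \pi_n(C_{j+k}(X))\le\frac{\nu(C_{j+k}(X))}{\nu(C_j(X))}\le\kappa^6e^{-F_k\circ\sigma^j}\longrightarrow0.\]
Therefore $m^*(n)<j+k=j_n+O(\log n)$ for all large $n$.
\end{proof}

\section{Examples involving classical number expansions}\label{s:ex}

\begin{ex}[Continued fractions]\label{x:cf}
The inverse branches of the Gauss map are $\gamma_a(y)=1/(a+y)$, $a\ge1$. A composition of $m$ of them has the form
\[ \gamma(y)=\frac{p+p'y}{q+q'y},\qquad|pq'-p'q|=1,\quad 1\le q'\le q,\quad q\ge2^{(m-1)/2}.\]
So $|\gamma'(y)|=(q+q'y)^{-2}$, which gives (s1). Condition (s2) holds with $s=1/3$.

For (s3) it suffices to consider an interval $J$ of length $\eta\le1$. Then $\log|\gamma'(y)|\in J$ confines $q+q'y$ to an interval $[Q,Q(1+\eta)]$. If this happens for some word of length $m$, then $2Q\ge2^{(m-1)/2}$. A word of length $m$ is determined by $(q,q')$, since $q'/q=[0;a_m,\ldots,a_1]$. There are at most $2Q$ choices for $q'$, and for each of them at most $Q\eta+1$ choices for $q$. Each cylinder has length at most $q^{-2}\le4Q^{-2}$. The total length is therefore at most $8\eta+8/Q$, which is $O(\eta)$ for $\eta\ge2^{-m/2}$.

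For (s4), suppose that $x=X+r$ with $r\in\mathbb Q$ and that $T^m(x)=T^m(X)$. Then $X+r=g(X)$ for a M\"obius map $g$ with matrix in $GL_2(\mathbb Z)$. Almost surely $X$ is neither rational nor quadratic, so $g$ is the translation by $r$. This forces $r\in\mathbb Z$, and hence $r=0$.

Theorems~\ref{t:lochs} and~\ref{t:main} thus apply to the pair of expansions considered by Lochs.
\end{ex}

\begin{ex}[Erased digits]
Reveal each decimal digit with probability $p>0$ and each partial quotient with probability $q>0$, independently and together with its position. These observations are separating, and $R_W=p$. If $S$ is a set of positions, the chain rule gives
\[ \sum_{j\in S}H(a_j\mid a_1,\ldots,a_{j-1})\le H((a_j)_{j\in S})\le\sum_{j\in S}H(a_j).\]
As $j\to\infty$, $H(a_j)$ tends to the entropy $2.3792\ldots$ of the Gauss--Kuzmin distribution \cite{Bla84}, while $h=2.3731\ldots$. Averaging over $S$ yields $q\le R_V\le1.003\,q$. So the revealed digits determine $X$ almost surely if $p+q>1$. The two samples have finite mutual information if $p+1.003\,q<1$.
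\end{ex}

\begin{ex}[Residues of digits]
Take $b=10$, $Y_n=d_n\bmod5$ and $Z_j=a_j\bmod2$, where the $a_j$ are the partial quotients. Then
\[ R\le\frac{\log5}{\log10}+\frac{6\log^22}{\pi^2}<0.992.\]
By Theorem~\ref{t:main}(i), the two infinite sequences have finite mutual information. Every property that holds almost surely when they are taken from two independent numbers therefore also holds almost surely when they come from the same number. The same is true with $d_n\bmod2$ in place of $d_n\bmod5$.
\end{ex}

\begin{ex}[Other nonlinear expansions]
Let $T$ be a deterministic system that satisfies (s1), (s2) and $\inf|T'|>1$. Assume uniform non-integrability: there is $D>0$ such that, for arbitrarily large $m$, two inverse branches $\gamma_1,\gamma_2$ of $T^m$ satisfy $\inf|(\log|\gamma_1'|-\log|\gamma_2'|)'|\ge D$. Dolgopyat's estimate \cite{Dol98}, in the form given in \cite{BV05} and \cite[Section 2]{AM16}, provides $\tau_0,A_0>0$ and $\theta_0<1$ such that
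\[ \sup_y\Big|\sum_{w\in\mathcal A^m}|\gamma_w'(y)|^{1+i\tau}\Big|\le C\theta_0^m\qquad\text{whenever }|\tau|\ge\tau_0\text{ and }m\ge A_0\log|\tau|.\]
By Esseen's inequality \cite{Ess68}, a probability measure with characteristic function $\phi$ gives mass at most $C\eta\int_{-1/\eta}^{1/\eta}|\phi|$ to each interval of length $\eta$. Apply this to the law of $\log|\gamma_w'(y)|$, with weights proportional to $|\gamma_w'(y)|$. By \eqref{q:dist} these weights are comparable to $\lambda(C_w)$. For $\eta=e^{-c_0m}$ with $c_0$ small, the integral is at most $2\tau_0+C\eta^{-1}\theta_0^m\le C$. This gives (s3), so $T$ is non-resonant.
\end{ex}

\begin{ex}[Random generalised L\"uroth expansions]
Let $\mathcal I=[1/3,2/3]$ carry the uniform distribution. Let $T_i$ have two increasing linear full branches, on intervals of lengths $i$ and $1-i$. This is one of the random GLS systems of \cite{KVZ22}. Conditions (s1) and (s2) are clear. The variable $\log|\Gamma_m'|$ is a sum of i.i.d.\ variables with a bounded density, which gives (s3). For almost every $\omega$, different words $w,w'$ of equal length give different slopes. Then $\gamma_{\omega,w}(y)-\gamma_{\omega,w'}(y)$ is rational for only countably many $y$, which gives (s4). Both theorems hold with
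\[ h=-3\int_{1/3}^{2/3}\big(t\log t+(1-t)\log(1-t)\big)\,dt.\]
\end{ex}

\begin{remark}
Some condition like (s3) is needed. Suppose that $\mathcal T$ is the base $b$ expansion itself and that each channel consists of mutually equivalent measures. Then $d_1$ cannot be recovered, however close $R$ is to $2$.

We leave three questions open. The first is the behaviour at $R=1$. The second is when $\pi$ is a single atom for observations that are not separating. The third is whether Theorem~\ref{t:main} holds for two multiplicatively independent integer bases. In that case (s3) fails, since the slope $u$ is no longer random.
\end{remark}

\end{document}
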